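\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\dist}{dist}

\title[Gagliardo and Sobolev seminorms]{The weighted inequality between the Gagliardo and Sobolev seminorms: a characterization and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Radon measures for which the Gagliardo seminorm on cubes is controlled by the weighted Sobolev seminorm. They are the $p$-admissible measures that satisfy a lower mass bound with exponent $n+p$. We solve the same problem for an arbitrary inner exponent. For Muckenhoupt weights we find the size of the best constant as a joint function of the weight constant and the smoothness parameter.
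\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p<\infty$ and $0<\delta<1$. According to Bourgain, Brezis, and Mironescu \cite{BBM1}, the inequality
\begin{equation}\label{e.main}
\ell(Q)^\delta\left(\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,\dif y\,\dif\mu(x)\right)^{1/p}
\le N\,\ell(Q)\left(\int_Q|\nabla u|^p\,\dif\mu\right)^{1/p}
\end{equation}
holds with $N=C(n,p)(1-\delta)^{-1/p}$ when $\mu$ is the Lebesgue measure. Here $Q\subset\R^n$ is a cube of side length $\ell(Q)$ and $u\in C^1(Q)$. Together with the fractional Poincar\'e inequality of \cite{BBM2}, this splits the classical Poincar\'e inequality into two steps, with no loss as $\delta\to1$.

Hurri-Syrj\"anen, Mart\'inez-Perales, P\'erez, and V\"ah\"akangas \cite{HMPV} proved \eqref{e.main} for $\dif\mu=w\,\dif x$ with $w\in A_1$ and $n\ge2$. In the first version of their paper the constant is $C(n)p'[w]_{A_1}^{2/p}(1-\delta)^{-1/p}$ for $p>1$ and $C(n)[w]_{A_1}(1-\delta)^{-2}$ for $p=1$. They expected better constants, and they conjectured that the inequality holds for every $w\in A_p$.

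Hu, Li, Yang, and Yuan \cite{HLYY} allowed an exponent $q$ different from $p$ in the inner integral. They proved the inequality for $w\in A_p$ under the condition
\begin{equation}\label{e.HLYY}
\frac{p_w}{p}<\frac1q+\frac1n,\qquad p_w=\inf\{t\ge 1:w\in A_t\},
\end{equation}
and showed that this range is nearly sharp. In a closely related formulation on $\R^n$, they obtained the optimal power $[w]_{A_1}^{1/p}$ for $A_1$ weights. For $A_p$ weights they obtained the power $[w]_{A_t}^{t'/p}$, for some $p_w<t<p$, and left its sharpness open \cite[Theorem 1.1 and Remark 1.2(v)]{HLYY}. Quantitative two-weight versions are due to Lorist and Wagenaar \cite{LW}. Two-weight estimates of weak type were proved by P\'erez, Seeger, Street, and Yung \cite{PSSY}.

All these estimates assume a condition of Muckenhoupt type. We shall see that $A_p$ is in general neither necessary nor sufficient for \eqref{e.main}, and we shall find the condition that is both.

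\section{Statement of main results}

Throughout, $n\ge1$, cubes are closed with sides parallel to the axes, and $C^1(Q)$ consists of the restrictions to $Q$ of functions in $C^1(\R^n)$. We write $u_Q$ and $u_{Q,\mu}$ for the averages of $u$ over $Q$ with respect to the Lebesgue measure and $\mu$, and
\[
\|f\|_{p,Q}=\Big(\fint_Q|f|^p\,\dif x\Big)^{1/p},\qquad \|f\|_{p,Q,\mu}=\Big(\fint_Q|f|^p\,\dif\mu\Big)^{1/p}.
\]
A Radon measure $\mu$ is \emph{doubling} if $0<\mu(2Q)\le C\mu(Q)$ for all cubes. It is \emph{$p$-admissible} if, in addition,
\[
\fint_Q|u-u_{Q,\mu}|\,\dif\mu\le C\ell(Q)\|\nabla u\|_{p,Q,\mu}
\]
for all cubes $Q$ and all $u\in C^1(Q)$. It satisfies the \emph{mass bound with exponent $s$} if
\[
\mu(R)\le C\Big(\frac{\ell(R)}{\ell(S)}\Big)^{s}\mu(S)\qquad\text{for all cubes }S\subset R.
\]

Our first result assumes nothing about the measure.

\begin{theorem}\label{t.char}
Let $1\le p<\infty$ and let $\mu$ be a nonzero Radon measure in $\R^n$. The following are equivalent.
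\begin{enumerate}[\rm(a)]
\item There are $0<\delta<1$ and $N<\infty$ such that \eqref{e.main} holds for all cubes $Q$ and all $u\in C^1(Q)$.
\item There is $C<\infty$ such that \eqref{e.main} holds with $N=C(1-\delta)^{-1/p}$ for all $0<\delta<1$, all cubes $Q$ and all $u\in C^1(Q)$.
\item The measure $\mu$ is $p$-admissible and satisfies the mass bound with exponent $n+p$.
\end{enumerate}
\end{theorem}

Since $A_p$ weights are $p$-admissible, such a weight satisfies \eqref{e.main} exactly when it satisfies the mass bound with exponent $n+p$. For instance, $|x_1|^a$ does so for all $-1<a<p-1$, although \eqref{e.HLYY} with $q=p$ fails when $a\ge p/n$.

If $n\ge2$ and $p>1$, then $|x|^a$ is $p$-admissible for every $a>-n$ \cite[Chapter 15]{HKM}. Hence it satisfies \eqref{e.main} if and only if $a\le p$. This includes the endpoint $a=p$ and, when $p\le n'$, weights outside $A_p$. (The characterization of $A_p$ in \cite[Theorem 1.3]{HLYY} is formulated for another weighted Sobolev norm.) On the line, (c) says that $\mu$ is given by an $A_p$ weight, by \cite{BBK}. We do not attempt a more explicit description of admissibility for $n\ge2$.

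We turn to a general inner exponent $1\le q<\infty$. Put
\[
G_Qu(x)=\left(\int_Q\frac{|u(x)-u(y)|^q}{|x-y|^{n+\delta q}}\,\dif y\right)^{1/q},
\]
and let $N_{p,q}(\mu,\delta)$ be the least $N$ such that
\begin{equation}\label{e.N}
\ell(Q)^\delta\|G_Qu\|_{L^p(Q,\mu)}\le N\ell(Q)\|\nabla u\|_{L^p(Q,\mu)}
\end{equation}
for all cubes $Q$ and all $u\in C^1(Q)$. If there is no such $N$, we set $N_{p,q}(\mu,\delta)=\infty$.

Let $\D_k(R)$ be the family of dyadic subcubes of $R$ of side length $2^{-k}\ell(R)$, and let $\D(R)=\bigcup_{k\ge0}\D_k(R)$. For a doubling measure $\mu$, define
\[
\theta_k=2^{-k(1+n/q)}\sup_R\bigg\|\Big(\Big(\frac{\mu(R)}{\mu(S)}\Big)^{1/p}\Big)_{S\in\D_k(R)}\bigg\|_{\ell^r},
\qquad \frac1r=\max\Big\{\frac1q-\frac1p,0\Big\}.
\]
We call $\mu$ \emph{subcritical} if $\theta_k<1$ for some $k$, and \emph{critical} if $1\le\theta_k\le C$ for all $k$. When $q\ge p$, subcritical means that the mass bound holds with some exponent smaller than $p+np/q$. Critical then means that it holds with this exponent and no smaller one; see Section~\ref{ss.theta}.

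\begin{theorem}\label{t.general}
Let $1\le p,q<\infty$, $0<\delta<1$, and let $\mu$ be a nonzero Radon measure in $\R^n$. Then $N_{p,q}(\mu,\delta)<\infty$ if and only if $\mu$ is $p$-admissible and either $\mu$ is subcritical, or $\mu$ is critical and $q\ge p$. In this case
\[
N_{p,q}(\mu,\delta)\approx
\begin{cases}
(1-\delta)^{-1/q}&\text{if $p>1$ and $\mu$ is subcritical},\\
(1-\delta)^{-1/p}&\text{otherwise},
\end{cases}
\]
with constants independent of $\delta$.
\end{theorem}

Thus a critical measure fails the inequality for $q<p$, satisfies it with the usual factor for $q=p$, and satisfies it only with a larger factor for $q>p$. For $p=1$ and $A_1$ weights, the factor $(1-\delta)^{-1}$ appears in the revised version of \cite{HLYY}, following an observation of Lorist.

Our last result gives the optimal bound for Muckenhoupt weights.

\begin{theorem}\label{t.sharp}
Let $1\le p,q,t<\infty$ and $0<\delta<1$. Then $N_{p,q}(w,\delta)<\infty$ for every $w\in A_t$ if and only if
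\begin{equation}\label{e.range}
t\le p\qquad\text{and}\qquad \frac tp\le\frac1q+\frac1n.
\end{equation}
Assume \eqref{e.range} and let $A\ge1$. Write $L=(1-\delta)^{-1}$ and $J=\min\{L,A^{1/(t-1)}\}$, with $J=L$ if $t=1$. Then
\[
\sup_{[w]_{A_t}\le A}N_{p,q}(w,\delta)\approx A^{1/p}\cdot
\begin{cases}
L^{1/q}&\text{\rm(a) if $q\le p$, or if $t<p$ and $\frac tp<\frac1q+\frac1n$},\\[2pt]
L^{1/q}+J^{1/p}&\text{\rm(b) if $t<p<q$ and $\frac tp=\frac1q+\frac1n$},\\[2pt]
L^{1/q}J^{1/p-1/q}&\text{\rm(c) if $t=p<q$},
\end{cases}
\]
with constants depending only on $n,p,q,t$.
\end{theorem}

For $q=p$, the best constant in \eqref{e.main} is therefore of order $(A/(1-\delta))^{1/p}$ for all $t\le\min\{p,1+p/n\}$, and the conjecture of \cite{HMPV} holds precisely when $p(n-1)\le n$. This qualitative range is essentially contained in \cite{HLYY}. The upper bound for $q\le p$ is a short consequence of the Sobolev inequality and is close to estimates in \cite{HLYY,LW}. Our contribution in Theorem~\ref{t.sharp} lies in the range $q>p$ and in the matching lower bounds.

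For $t>1$, the least $\gamma$ such that $N_{p,q}(w,\delta)\le C[w]_{A_t}^\gamma(1-\delta)^{-1/q}$ for all $w$ and $\delta$ is
\[
\gamma=\frac1p\quad\text{in case (a)},\qquad \gamma=\frac1p+\frac1{t-1}\Big(\frac1p-\frac1q\Big)\quad\text{in cases (b) and (c)}.
\]
Both values are smaller than $t'/p$. This answers the question in \cite[Remark 1.2(v)]{HLYY} for first-order differences on cubes. The upper bounds pass to the formulation used there by covering $\R^n$ with cubes of bounded overlap.

\section{Admissible measures, Muckenhoupt weights and maximal operators}

We always write $L=(1-\delta)^{-1}$. Implicit constants never depend on the cube or on the function. Except in Lemmas \ref{l.nec} and \ref{l.small}, they do not depend on $\delta$. A doubling measure vanishes on hyperplanes parallel to the axes, so boundaries of cubes will be ignored.

\subsection{Admissible measures}

Given a doubling measure $\mu$ and a function $g\ge0$, we write
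\begin{equation}\label{e.b}
b(S)=\ell(S)\|g\|_{p,S,\mu}.
\end{equation}
Let $\mu$ be $p$-admissible, $u\in C^1(R)$ and $g=|\nabla u|$. Telescoping the $\mu$-averages of $u$ over the dyadic cubes containing $x$ gives
\begin{equation}\label{e.tele}
|u(x)-u_{R,\mu}|\lesssim\sum_{S\in\D(R)}b(S)\chi_S(x),\qquad x\in R.
\end{equation}
The generation $k$ part of this sum has norm $2^{-k}b(R)$ with respect to $\|\cdot\|_{p,R,\mu}$. Hence
\begin{equation}\label{e.pp}
\|u-u_{R,\mu}\|_{p,R,\mu}\lesssim b(R).
\end{equation}

We shall use the theorem of Keith and Zhong \cite{KZ} in the following form: \emph{if $p>1$ and $\mu$ is $p$-admissible, then $\mu$ is $p_0$-admissible for all $p_0<p$ sufficiently close to $p$.} To obtain this form, equip $\R^n$ with the maximum metric, which is complete and geodesic and whose balls are cubes. Our definition agrees with the one by upper gradients, by mollification and \cite[Theorem 2]{Ke}, and the dilation of the balls is removed by \cite[Section 9]{HK}.

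\subsection{The numbers $\theta_k$}\label{ss.theta}

The norm of a diagonal operator from $\ell^p$ to $\ell^q$ is the $\ell^r$ norm of its entries. Therefore $\theta_k$ is the least constant such that
\begin{equation}\label{e.theta}
2^{-k}\|f\|_{q,R}\le\theta_k\|f\|_{p,R,\mu}
\end{equation}
for all cubes $R$ and all $f$ that are constant on each cube of $\D_k(R)$.

Let $f$ be constant on the cubes of $\D_{j+k}(R)$. Apply \eqref{e.theta} first on each $S\in\D_j(R)$, and then on $R$ to the function $\sum_{S\in\D_j(R)}\|f\|_{p,S,\mu}\chi_S$. This gives $\theta_{j+k}\le\theta_j\theta_k$. Consequently, $\theta_k$ decays exponentially when $\mu$ is subcritical; compare \cite[Section 3]{KKLV}.

If $q\ge p$, then
\begin{equation}\label{e.thetamass}
\theta_k^p=2^{-ks}\sup_R\max_{S\in\D_k(R)}\frac{\mu(R)}{\mu(S)},\qquad s=p+\frac{np}q.
\end{equation}
Every cube $S\subset R$ contains a cube of $\D(R)$ of side length at least $\ell(S)/4$. Hence $(\theta_k)$ is bounded if and only if the mass bound holds with exponent $s$, and it decays exponentially if and only if the mass bound holds with a smaller exponent.

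\subsection{Muckenhoupt weights and classical inequalities}

For $t>1$ we write $\sigma=w^{1-t'}$ and $[w]_{A_t}=\sup_Rw_R\,\sigma_R^{t-1}$, while $[w]_{A_1}=\sup_Rw_R\|w^{-1}\|_{L^\infty(R)}$. By H\"older's inequality,
\begin{equation}\label{e.At}
\|g\|_{p/t,R}\le[w]_{A_t}^{1/p}\|g\|_{p,R,w}.
\end{equation}
Let $M$ be the noncentered maximal operator over cubes, and let $M_\mu$ be its analogue for a doubling measure $\mu$. The operator $M_\mu$ is bounded on $L^\rho(\mu)$ for $\rho>1$. Moreover,
\begin{equation}\label{e.M}
\|M\|_{L^\rho(w)}\lesssim[w]_{A_t}^{1/\rho}\quad(\rho>t\ge1),\qquad
\|M\|_{L^t(w)}\lesssim[w]_{A_t}^{1/(t-1)}\quad(t>1).
\end{equation}
The first bound follows by interpolating Muckenhoupt's weak $(t,t)$ estimate, whose constant is $C[w]_{A_t}^{1/t}$, with the $L^\infty$ estimate. The second is Buckley's theorem \cite{Bu}.

Let $u\in C^1(R)$ and $g=|\nabla u|$. We need three unweighted inequalities:
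\begin{gather}
|u(x)-u_R|\lesssim\sum_{S\in\D(R)}\ell(S)g_S\chi_S(x)\lesssim\ell(R)M(g\chi_R)(x),\label{e.teleL}\\
\|u-u_R\|_{q,R}\lesssim\ell(R)\|g\|_{m,R}\qquad\Big(m\ge1,\ \frac1m\le\frac1q+\frac1n\Big),\label{e.Sob}\\
\int_R|u-u_R|^q\,\dif x\lesssim\sum_{T\in\D(R)}(\ell(T)g_T)^q|T|\qquad(q>1).\label{e.FS}
\end{gather}
The first is \eqref{e.tele} for the Lebesgue measure and $p=1$, and the second is the Sobolev--Poincar\'e inequality. The third follows from the $(1,1)$-Poincar\'e inequality and the local dyadic form of the Fefferman--Stein inequality \cite{FS}, namely
$\|u-u_R\|_{L^q(R)}\lesssim\big\|\sup_{T\in\D(R)}\|u-u_T\|_{1,T}\,\chi_T\big\|_{L^q(R)}$.

\section{Estimates for differences and two-measure inequalities}

\subsection{Reduction to one scale}

The decomposition in this subsection is standard; see \cite{HLYY,LW}. Our hypotheses are invariant under dilations, so in proving upper bounds we may assume $\ell(Q)=1$.

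For $S\in\D_k(Q)$, choose a cube $\widetilde S$ of side length $\min\{3\ell(S),1\}$ that is a union of cubes of $\D_k(Q)$ and contains $3S\cap Q$. For each $k$ these cubes have bounded overlap. Define
\[
\Delta_k(x)=2^k\Big(\fint_{\widetilde S}|u(x)-u(y)|^q\,\dif y\Big)^{1/q},\qquad x\in S\in\D_k(Q).
\]
For every constant $c$,
\begin{equation}\label{e.Delta}
\Delta_k(x)\le2^k|u(x)-c|+2^k\|u-c\|_{q,\widetilde S}.
\end{equation}
The set $\{y\in Q:2^{-k-1}<|x-y|_\infty\le2^{-k}\}$ lies in $\widetilde S$. Therefore
\begin{equation}\label{e.disc}
G_Qu(x)^q\lesssim\sum_{k\ge0}a_k^q\Delta_k(x)^q,\qquad a_k=2^{-k(1-\delta)}.
\end{equation}

\begin{lemma}\label{l.scale}
Let $\mu$ be doubling, $X=\sup_k\|\Delta_k\|_{L^p(Q,\mu)}$ and $Y=\|\sup_k\Delta_k\|_{L^p(Q,\mu)}$. Then
\begin{equation}\label{e.X}
\|G_Qu\|_{L^p(Q,\mu)}\lesssim L^{1/\min\{p,q\}}X.
\end{equation}
If $q>p$, then also
\begin{equation}\label{e.Y}
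\|G_Qu\|_{L^p(Q,\mu)}\lesssim L^{1/q}X^{p/q}Y^{1-p/q}\le L^{1/q}Y.
\end{equation}
The constants depend only on $n,p,q$.
\end{lemma}

\begin{proof}
Both $\sum_k a_k^p$ and $\sum_k a_k^q$ are comparable to $L$. Inequality \eqref{e.X} follows from \eqref{e.disc}, by Minkowski's inequality in $L^{p/q}$ if $q\le p$ and by the inclusion $\ell^p\subset\ell^q$ if $q\ge p$. For \eqref{e.Y}, use
$\sum_ka_k^q\Delta_k^q\le(\sup_k\Delta_k)^{q-p}\sum_ka_k^q\Delta_k^p$,
raise to the power $p/q$, and integrate using H\"older's inequality with exponents $q/(q-p)$ and $q/p$.
\end{proof}

\subsection{Test functions}

For each cube $S$, fix a smooth function $\phi_S$ supported in the interior of $S$, with $\chi_{\frac12S}\le\phi_S\le1$ and $|\nabla\phi_S|\le C(n)/\ell(S)$. Fix also a nondecreasing $\psi\in C^1(\R)$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$.

We say that a doubling measure $\mu$ satisfies the \emph{packing condition} with constant $\kappa\ge1$ if
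\begin{equation}\label{e.pack}
\Big(\sum_i(c_i\ell(S_i))^q\frac{|S_i|}{|R|}\Big)^{1/q}\le\kappa\,\ell(R)\Big(\sum_ic_i^p\frac{\mu(S_i)}{\mu(R)}\Big)^{1/p}
\end{equation}
for all cubes $R$, all nonoverlapping $S_i\in\D(R)$ and all $c_i\ge0$. By \eqref{e.theta}, this implies $\theta_k\le\kappa$ for all $k$. If $q\ge p$, the converse holds by \eqref{e.thetamass} and the inclusion $\ell^p\subset\ell^q$.

\begin{lemma}\label{l.nec}
Let $\mu\ne0$ and assume that $N_{p,q}(\mu,\delta)<\infty$ for some $\delta$. Then $\mu$ is $p$-admissible and satisfies the packing condition. Moreover, if $u\in C^1(\R^n)$ equals a constant $c$ outside a cube $R$, then
\begin{equation}\label{e.zero}
\|u-c\|_{q,R}\lesssim\ell(R)\|\nabla u\|_{p,R,\mu}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in Q$ we have
\[
\ell(Q)^\delta G_Qu(x)\gtrsim\|u-u(x)\|_{q,Q}\ge\max\Big\{|u(x)-u_Q|,\tfrac12\|u-u_Q\|_{q,Q}\Big\}.
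\]
Thus \eqref{e.N} gives
\begin{equation}\label{e.two}
\int_Q|u-u_Q|^p\,\dif\mu+\mu(Q)\|u-u_Q\|_{q,Q}^p\lesssim\ell(Q)^p\int_Q|\nabla u|^p\,\dif\mu.
\end{equation}
If $u=c$ outside $R$, then $\|u-c\|_{q,R}\lesssim\|u-u_{2R}\|_{q,2R}$. Taking $Q=2R$, we get
\[
\mu(2R)\|u-c\|_{q,R}^p\lesssim\ell(R)^p\int_R|\nabla u|^p\,\dif\mu.
\]
The choice $u=\phi_R$ gives $\mu(2R)\lesssim\mu(R)$. Since $\mu\neq0$, it is doubling, and \eqref{e.zero} follows. The first term in \eqref{e.two} shows that $\mu$ is $p$-admissible. Finally, \eqref{e.zero} applied to finite sums $\sum_ic_i\ell(S_i)\phi_{S_i}$ gives \eqref{e.pack}.
\end{proof}

The next lemma is the source of our lower bounds.

\begin{lemma}\label{l.lower}
The following hold with constants depending only on $n,p,q$.
\begin{enumerate}[\rm(i)]
\item If $Q=[0,1]^n$ and $u(x)=U(x_1)$, then for all $x\in Q$,
\[
G_Qu(x)^q\gtrsim\int_0^1\frac{|U(x_1)-U(z)|^q}{|x_1-z|^{1+\delta q}}\,\dif z.
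\]
\item Let $S_0\subset\dots\subset S_k$ be cubes with $\ell(S_j)=2^j\ell(S_0)$, and let $s=p+np/q$. Then, for every doubling measure $\mu$,
\[
N_{p,q}(\mu,\delta)^p\gtrsim\sum_{j=1}^k2^{-(k-j)(1-\delta)p}\,\frac{\mu(S_j\setminus S_{j-1})}{2^{js}\mu(S_0)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix $y_1=z$ and integrate only over those $y\in Q$ with $|y_i-x_i|\le|z-x_1|$ for $i\ge2$. This set has $(n-1)$-dimensional measure at least $|z-x_1|^{n-1}$.

For (ii), take $Q=S_k$ and $u=\phi_{S_0}$ in \eqref{e.N}. On $S_j\setminus S_{j-1}$ we have $u=0$, and hence $G_Qu\gtrsim2^{-jn/q}\ell(S_j)^{-\delta}$. On the other hand, $\ell(Q)^p\int_Q|\nabla u|^p\,\dif\mu\lesssim2^{kp}\mu(S_0)$. These two estimates give the claim.
\end{proof}

\subsection{A two-measure Poincar\'e inequality}

In the critical case the sum in \eqref{e.tele} cannot be estimated one generation at a time. We group its terms by size instead. The key observation is that the cubes on which $b$ has a given size form a Carleson family for the Lebesgue measure.

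\begin{lemma}\label{l.key}
Let $\mu$ satisfy the packing condition with constant $\kappa$. Let $0\le g\in L^p(R,\mu)$ and define $b$ by \eqref{e.b}. For $\lambda>0$ put
\[
\Omega_\lambda=\bigcup\{S\in\D(R):b(S)\ge\lambda\},\qquad
\mathcal F_\lambda=\{S\in\D(R):\lambda\le b(S)<2\lambda\},
\]
and $h_\lambda=\sum_{S\in\mathcal F_\lambda}\chi_S$. Then, for every integer $m\ge1$,
\[
|\Omega_\lambda|\le\Big(\frac{\kappa\, b(R)}\lambda\Big)^q|R|,\qquad
\int_Rh_\lambda^m\,\dif x\le C(n,\kappa,m)|\Omega_\lambda|.
\]
\end{lemma}

\begin{proof}
Let $P\in\D(R)$. Apply \eqref{e.pack} in $P$ to the maximal cubes $S_i\in\D(P)$ with $b(S_i)\ge\lambda$, taking $c_i=\|g\|_{p,S_i,\mu}$. We obtain
\begin{equation}\label{e.weakb}
\Big|\bigcup\{S\in\D(P):b(S)\ge\lambda\}\Big|\le\Big(\frac{\kappa\, b(P)}\lambda\Big)^q|P|.
\end{equation}
The case $P=R$ is the first claim.

Fix an integer $j$ with $2^{1-j}\kappa\le1/2$, and let $S\in\mathcal F_\lambda$. The $\mu$-average of $g^p$ over $S$ is a convex combination of its $\mu$-averages over the cubes of $\D_j(S)$. Hence there is $S^*\in\D_j(S)$ with $b(S^*)\le2^{-j}b(S)<2^{1-j}\lambda$. Put
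\[
E_S=S^*\setminus\bigcup\{S'\in\D(S^*):b(S')\ge\lambda\}.
\]
By \eqref{e.weakb} with $P=S^*$, we have $|E_S|\ge|S^*|/2=2^{-jn-1}|S|$.

For almost every $x\in E_S$, no cube of $\mathcal F_\lambda$ containing $x$ has side length at most $2^{-j}\ell(S)$. Considering the largest $S$ with $x\in E_S$, we see that almost every point lies in at most $j$ of the sets $E_S$. Therefore
\[
\sum_{S\in\mathcal F_\lambda,\ S\subset P}|S|\le\Lambda|P|\qquad\text{for all }P\in\D(R),\qquad\text{where }\Lambda=j2^{jn+1}.
\]
Expanding $h_\lambda^m$ and using this estimate $m$ times, we conclude that
\[
\int_Rh_\lambda^m\,\dif x\le m!\sum_{\substack{S_1\supset\dots\supset S_m\\ S_i\in\mathcal F_\lambda}}|S_m|\le m!\,\Lambda^m|\Omega_\lambda|.\qedhere
\]
\end{proof}

For $q>p$, the mass bound with exponent $p+np/q$ is a case of the balance condition of Chanillo and Wheeden \cite{CW}, and inequalities like the next one are known; see \cite{FPW,Bj}. The case that we need most is the endpoint $q=p$. Note that we do not start from a two-measure $(1,p)$-inequality, as is done in the self-improvement results recalled in \cite{KKLV}.

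\begin{lemma}\label{l.poinc}
Let $\mu$ be $p$-admissible. Assume that $\mu$ is subcritical, or that $\mu$ is critical and $q\ge p$. Then, for all cubes $R$ and all $u\in C^1(R)$,
\[
\|u-u_{R,\mu}\|_{q,R}\lesssim\ell(R)\|\nabla u\|_{p,R,\mu}.
\]
\end{lemma}

\begin{proof}
Let $g=|\nabla u|$. By \eqref{e.theta}, $\|\sum_{S\in\D_k(R)}b(S)\chi_S\|_{q,R}\le\theta_kb(R)$. In the subcritical case $\sum_k\theta_k<\infty$, and the claim follows from \eqref{e.tele}.

Let $\mu$ be critical and $q\ge p$, so that the packing condition holds. Fix $\lambda>0$ and an integer $m>q$. On $R\setminus\Omega_\lambda$, inequality \eqref{e.tele} gives
\[
|u-u_{R,\mu}|\lesssim H,\qquad H=\sum_{i\ge1}2^{-i}\lambda\, h_{2^{-i}\lambda}.
\]
By Lemma~\ref{l.key},
\[
\|H\|_{m,R}\lesssim\sum_{i\ge1}2^{-i}\lambda\Big(\frac{2^ib(R)}\lambda\Big)^{q/m}\lesssim\lambda\Big(\frac{b(R)}\lambda\Big)^{q/m}.
\]
Chebyshev's inequality and the bound for $|\Omega_\lambda|$ now yield
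\begin{equation}\label{e.weak}
|\{x\in R:|u-u_{R,\mu}|>\lambda\}|\lesssim\Big(\frac{\ell(R)\|\nabla u\|_{p,R,\mu}}\lambda\Big)^q|R|.
\end{equation}

We finish with Maz'ya's truncation method \cite{Ma}. Let $c$ be a $\mu$-median of $u$ in $R$, and put $v_i=\psi(2^{-i}(u-c))$ for $i\in\mathbb Z$. Then $(v_i)_{R,\mu}\le1/2$, and $v_i=1$ where $u-c>2^{i+1}$. Applying \eqref{e.weak} to $v_i$ with $\lambda=1/3$, we get
\[
2^{iq}\frac{|\{x\in R:u-c>2^{i+1}\}|}{|R|}\lesssim\ell(R)^q\Big(\frac1{\mu(R)}\int_{R\cap\{2^i<u-c<2^{i+1}\}}g^p\,\dif\mu\Big)^{q/p}.
\]
Sum over $i$ using $q\ge p$, and argue in the same way for $-u$. This gives $\|u-c\|_{q,R}\lesssim b(R)$. Since $|c-u_{R,\mu}|\le2\|u-u_{R,\mu}\|_{1,R,\mu}\lesssim b(R)$, the proof is complete.
\end{proof}

The same Carleson estimate excludes critical measures when $q<p$.

\begin{lemma}\label{l.small}
Let $q<p$ and $\mu\neq0$. If $N_{p,q}(\mu,\delta)<\infty$ for some $\delta$, then $\mu$ is subcritical.
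\end{lemma}

\begin{proof}
By Lemma~\ref{l.nec}, the packing condition holds with some constant $\kappa$. Let $g\ge0$ be constant on the cubes of $\D_k(R)$, and define $b$ by \eqref{e.b}. For $S\in\mathcal E=\bigcup_{i=0}^k\D_i(R)$, put $v_S=b(S)\phi_S$. Since $p>1$, the function
\[
u=\Big(\varepsilon^p+\sum_{S\in\mathcal E}v_S^p\Big)^{1/p},\qquad\varepsilon>0,
\]
is in $C^1(\R^n)$, and it equals $\varepsilon$ outside $R$. H\"older's inequality gives $|\nabla u|^p\le\sum_S|\nabla v_S|^p$, so that
\[
\int_R|\nabla u|^p\,\dif\mu\lesssim\sum_{S\in\mathcal E}\int_Sg^p\,\dif\mu=(k+1)\int_Rg^p\,\dif\mu.
\]
Let $V=\max_{S\in\mathcal E}v_S\le u$. Using \eqref{e.zero} and letting $\varepsilon\to0$, we obtain $\|V\|_{q,R}\lesssim(k+1)^{1/p}b(R)$.

The maximal cubes $S$ with $b(S)\ge\lambda$ belong to $\mathcal E$, because $b$ decreases along descendants of a cube of $\D_k(R)$. On $\frac12S$ we have $V\ge\lambda$, and thus $|\Omega_\lambda|\le2^n|\{V\ge\lambda\}|$. By Lemma~\ref{l.key} with $m=1$,
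\begin{equation}\label{e.sumb}
\sum_{S\in\mathcal E}b(S)^q|S|\lesssim\sum_{i\in\mathbb Z}2^{iq}|\Omega_{2^i}|\lesssim\int_RV^q\,\dif x\lesssim(k+1)^{q/p}b(R)^q|R|.
\end{equation}
On the other hand, if $S\in\D_i(R)$ and $i\le k$, then \eqref{e.theta} and $\theta_{k-i}\le\kappa$ give $\kappa\,b(S)\ge2^{-k}\ell(R)\|g\|_{q,S}$. Each of the $k+1$ generations therefore contributes at least $\kappa^{-q}2^{-kq}\ell(R)^q\|g\|_{q,R}^q|R|$ to the left side of \eqref{e.sumb}. Since $R$ and $g$ were arbitrary, $\theta_k\lesssim(k+1)^{1/p-1/q}$, which tends to zero.
\end{proof}

\section{Proofs of Theorems \ref{t.char}, \ref{t.general}, and \ref{t.sharp}}

We write $N=N_{p,q}(\mu,\delta)$ and $g=|\nabla u|\chi_Q$. The quantities $X$ and $Y$ are those of Lemma~\ref{l.scale}.

\subsection{Proof of Theorem \ref{t.general}}

The conditions are necessary by Lemmas \ref{l.nec} and \ref{l.small}. Assume that they hold.

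\smallskip
\emph{Upper bounds.} Take $c=u_{\widetilde S,\mu}$ in \eqref{e.Delta}. Inequality \eqref{e.pp} and Lemma~\ref{l.poinc} give
\[
\int_S\Delta_k^p\,\dif\mu\lesssim\int_{\widetilde S}g^p\,\dif\mu,\qquad S\in\D_k(Q).
\]
By bounded overlap, $X\lesssim\|g\|_{L^p(\mu)}$, and \eqref{e.X} yields $N\lesssim L^{1/\min\{p,q\}}$. This is the asserted bound unless $1<p<q$ and $\mu$ is subcritical.

In that case the mass bound holds with an exponent smaller than $p+np/q$. By the Keith--Zhong theorem, there is $1<p_0<p$ such that $\mu$ is $p_0$-admissible and satisfies the mass bound with exponent $p_0+np_0/q$. Using \eqref{e.tele} and Lemma~\ref{l.poinc} with $p_0$ in place of $p$, we get $\Delta_k\lesssim M_\mu(g^{p_0})^{1/p_0}$ for all $k$. Hence $Y\lesssim\|g\|_{L^p(\mu)}$, and \eqref{e.Y} gives $N\lesssim L^{1/q}$.

\smallskip
\emph{Lower bounds.} Let $Q=[0,1]^n$. For $u(x)=x_1$, Lemma~\ref{l.lower}(i) gives
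\[
G_Qu(x)^q\gtrsim\int_0^{1/2}\rho^{(1-\delta)q-1}\,\dif\rho\gtrsim L.
\]
Thus $N\gtrsim L^{1/q}$ in all cases.

Next let $p=1$, and put $u_\tau(x)=\psi((x_1-\tau)/\varepsilon)$ for $\tau\in\R$. Suppose that $x\in Q$, $x_1\le1/2$ and $\rho=\tau-x_1\in(\varepsilon,1/8)$. Then $u_\tau(x)=0$, while $u_\tau(y)=1$ if $3\rho\le y_1-x_1\le4\rho$. By Lemma~\ref{l.lower}(i), $G_Qu_\tau(x)\gtrsim\rho^{-\delta}$. Since $\int_\R|\nabla u_\tau(x)|\,\dif\tau=1$, integration of \eqref{e.N} in $\tau$ gives
\[
\mu(Q\cap\{x_1\le1/2\})\int_\varepsilon^{1/8}\rho^{-\delta}\,\dif\rho\lesssim N\mu(Q).
\]
Letting $\varepsilon\to0$, we obtain $N\gtrsim L$.

Finally, let $\mu$ be critical, $q\ge p$ and $s=p+np/q$. For each $k$, the inequality $\theta_k\ge1$ and \eqref{e.thetamass} provide cubes $R$ and $S_0\in\D_k(R)$ with $\mu(R)\ge2^{ks-1}\mu(S_0)$. Let $S_0\subset S_1\subset\dots\subset S_k=R$ be the dyadic chain between them. By doubling and the mass bound,
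\[
\mu(S_j\setminus S_{j-1})\gtrsim\mu(S_j)\gtrsim2^{-(k-j)s}\mu(R)\gtrsim2^{js}\mu(S_0).
\]
Lemma~\ref{l.lower}(ii) gives $N^p\gtrsim\sum_{i=0}^{k-1}2^{-i(1-\delta)p}$. Letting $k\to\infty$, we obtain $N^p\gtrsim L$. \qed

\subsection{Proof of Theorem \ref{t.char}}

Take $q=p$ in Theorem~\ref{t.general}. By Section~\ref{ss.theta}, a doubling measure is subcritical or critical exactly when it satisfies the mass bound with exponent $n+p$. In both cases the theorem gives $N\approx(1-\delta)^{-1/p}$. \qed

\subsection{Proof of Theorem \ref{t.sharp}}

Suppose that $t>p$, and choose $p-1<a<t-1$. The weight $w=|x_1|^a$ belongs to $A_t$. It is not $p$-admissible, because $u=\psi(x_1/\varepsilon)$ satisfies $\int_{[-1,1]^n}|\nabla u|^pw\,\dif x\lesssim\varepsilon^{1+a-p}\to0$.

Suppose that $nt>p+np/q$, and choose $a$ with $p+np/q<n+a<nt$. Then $|x|^a\in A_t$, and cubes with a vertex at the origin show that $\theta_k\to\infty$. By Theorem~\ref{t.general}, both conditions in \eqref{e.range} are necessary.

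Assume \eqref{e.range} and $[w]_{A_t}\le A$. From now on, constants depend only on $n,p,q,t$. If $t>1$, write $K=A^{1/(t-1)}$. We prove the upper bounds here and the lower bounds in Section~\ref{s.app}.

\smallskip
\emph{Step 1: one scale.} By \eqref{e.At}, $g_T\le\|g\|_{p/t,T}\le A^{1/p}\|g\|_{p,T,w}$ for every cube $T$. Summing \eqref{e.teleL} by generations, and using \eqref{e.Sob} with $m=p/t$, we get
\[
\|u-u_R\|_{p,R,w}+\|u-u_R\|_{q,R}\lesssim A^{1/p}\ell(R)\|g\|_{p,R,w},\qquad R\subset Q.
\]
Now \eqref{e.Delta} and bounded overlap give $X\lesssim A^{1/p}\|g\|_{L^p(w)}$. By \eqref{e.X},
\begin{equation}\label{e.step1}
N\lesssim A^{1/p}L^{1/\min\{p,q\}}.
\end{equation}
This proves the upper bound when $q\le p$, and in cases (b) and (c) when $J=L$. We may thus assume that $q>p$, and in cases (b) and (c) that $t>1$ and $J=K$.

\smallskip
\emph{Step 2: cases {\rm(a)} and {\rm(c)}.} By \eqref{e.Delta}, \eqref{e.teleL} and \eqref{e.Sob}, we have $\Delta_k\lesssim M(g^m)^{1/m}$ whenever $m\ge1$ and $1/m\le1/q+1/n$.

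In case (a) we can choose such an $m$ with $m<p/t$. The first bound in \eqref{e.M} gives $Y\lesssim A^{1/p}\|g\|_{L^p(w)}$, and \eqref{e.Y} gives $N\lesssim A^{1/p}L^{1/q}$.

In case (c) we take $m=1$. The second bound in \eqref{e.M} gives $Y\lesssim(AK)^{1/p}\|g\|_{L^p(w)}$. Then \eqref{e.Y} and the estimate for $X$ give $N\lesssim A^{1/p}L^{1/q}K^{1/p-1/q}$.

\smallskip
\emph{Step 3: case {\rm(b)}.} Here $1<t<p<q$ and $(n+q)p/q=nt$. We may assume $g_Q>0$. Let $x\in S\in\D_k(Q)$. The cube $\widetilde S$ is the union of at most $3^n$ cubes $S'\in\D_k(Q)$, and $|u_{S'}-u_{\widetilde S}|\lesssim2^{-k}Mg(x)$ for each of them. Hence \eqref{e.Delta}, \eqref{e.teleL}, and \eqref{e.FS} on each $S'$ give
\[
\Delta_k(x)^q\lesssim Mg(x)^q+\sum_{T\in\D(Q),\ T\subset\widetilde S}(2^k\ell(T))^{n+q}g_T^q.
\]
Let $\beta=2^{n+1}$. Since $\sum_{T\subset\widetilde S}(2^k\ell(T))^{n+q}\lesssim1$, the cubes with $g_T\le3^n\beta Mg(x)$ can be absorbed in the first term. For each remaining cube we sum over $k$, noting that $T\subset\widetilde S$ forces $2^{-k}\gtrsim\dist(x,T)$. By \eqref{e.disc},
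\begin{equation}\label{e.split}
G_Qu(x)^q\lesssim L\,Mg(x)^q+\sum_{\substack{T\in\D(Q)\\ g_T>3^n\beta Mg(x)}}g_T^q\Big(\frac{\ell(T)}{\dist(x,T)}\Big)^{n+q}.
\end{equation}

For each integer $i$ with $\beta^i>g_Q$, let $\mathcal P_i$ be the family of maximal cubes $P\in\D(Q)$ with $g_P>\beta^i$. Put $\mathcal P=\bigcup_i\mathcal P_i$. If $P\in\mathcal P_i$, then $g_P\le2^n\beta^i$, so the cubes of $\mathcal P_{i+1}$ cover at most half of $P$. The uncovered parts $E_P$ are pairwise disjoint and satisfy $|E_P|\ge|P|/2$.

Given a cube $T$ in the sum in \eqref{e.split}, choose $i$ with $\beta^i<g_T\le\beta^{i+1}$. Then $\beta^i>3^nMg(x)\ge g_Q$, so $T\subset P$ for some $P\in\mathcal P_i$, and $g_T\le\beta g_P$. Moreover $x\notin3P$, since $Mg>3^{-n}\beta^i$ on $3P$. We also have $\sum_{T\subset P}\ell(T)^{n+q}\lesssim\ell(P)^{n+q}$. Grouping the cubes $T$ according to $P$, and raising \eqref{e.split} to the power $p/q<1$, we obtain
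\begin{equation}\label{e.split2}
G_Qu(x)^p\lesssim L^{p/q}Mg(x)^p+\sum_{P\in\mathcal P,\ x\notin3P}g_P^p\Big(\frac{\ell(P)}{\dist(x,P)}\Big)^{nt}.
\end{equation}

As $p>t$, the integral of the first term against $w$ is at most $CL^{p/q}A\int g^pw$, by \eqref{e.M}. Outside $3P$ we have $(\ell(P)/\dist(x,P))^n\lesssim\sigma_P^{-1}M(\sigma\chi_P)(x)$. Since $\sigma^tw=\sigma$, Buckley's bound gives
\[
\int_{\R^n\setminus3P}\Big(\frac{\ell(P)}{\dist(x,P)}\Big)^{nt}w(x)\,\dif x\lesssim AK\,\sigma_P^{1-t}|P|.
\]
Put $\rho=p-t+1>1$ and $f=(g^pw)^{1/\rho}$, so that $g=f^{\rho/p}\sigma^{(t-1)/p}$. H\"older's inequality gives $g_P^p\le f_P^\rho\,\sigma_P^{t-1}$. Consequently,
\[
\sum_{P\in\mathcal P}g_P^p\,\sigma_P^{1-t}|P|\le2\sum_{P\in\mathcal P}f_P^\rho|E_P|\le2\int(Mf)^\rho\,\dif x\lesssim\int g^pw\,\dif x.
\]
Integrating \eqref{e.split2} against $w$, we conclude that $N^p\lesssim AL^{p/q}+AK$. This is the upper bound in case (b).

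\section{Appendix: extremal weights}\label{s.app}

We prove the lower bounds in Theorem~\ref{t.sharp}. It suffices to find weights with $[w]_{A_t}\le C_0A$ that attain the stated size, where $C_0=C_0(n,p,q,t)$. Indeed, this size changes by a bounded factor when $A$ is replaced by $A/C_0$. For $A\le C_0$ we may take $w=1$ and use Theorem~\ref{t.general}, observing that the Lebesgue measure is critical in case (b) with $t=1$.

\subsection{A Cantor type weight}

The construction spreads each step of the usual power weight example over many scales. This idea is familiar from Nazarov's remodeling; see \cite{KT}.

Fix an integer $1\le k\le L$ and put $\nu=8\cdot2^{\lceil L/k\rceil}$. Let $F_0=[0,1]$. Given $F_j$, a union of intervals of length $\ell_j=(3\nu)^{-j}$, divide each interval into $\nu$ equal \emph{pieces}. Let $F_{j+1}$ be the union of the middle thirds of all the pieces. Then $|F_j|=3^{-j}$ and $\ell_k\ge2^{-7L}$. Define
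\[
W=1\ \text{ off }F_0,\qquad W=3^{-j(p-1)}\ \text{ on }F_j\setminus F_{j+1}\ \ (0\le j<k),\qquad W=A^{-1}3^{-k(p-1)}\ \text{ on }F_k.
\]
Choose $U\in C^1(\R)$ with $0\le U'\le2\cdot3^k\chi_{F_k}$ such that $U'$ has average $3^k$ on each interval of $F_k$. Let $w(x)=W(x_1)$, $u(x)=U(x_1)$ and $Q=[0,1]^n$. Then $\int_Q|\nabla u|^pw\,\dif x\lesssim1/A$.

Let $j<k$ and let $I$ be an interval of $F_j$. The average of $U'$ over each piece of $I$ is $3^j$. Hence $|U(x_1)-U(z)|\ge\frac12\,3^j|x_1-z|$ whenever $x_1,z\in I$ and $|x_1-z|\ge4\ell_j/\nu$. Since $\ell_k^{1-\delta}\ge2^{-7}$, Lemma~\ref{l.lower}(i) gives
\[
G_Qu(x)^q\gtrsim3^{jq}\int_{4\ell_j/\nu}^{\ell_j/2}\rho^{(1-\delta)q-1}\,\dif\rho\gtrsim3^{jq}\log\frac\nu8\gtrsim3^{jq}\frac Lk\qquad\text{if }x_1\in F_j.
\]
We integrate over the sets $\{x_1\in F_j\setminus F_{j+1}\}$, each of which contributes at least $c(L/k)^{p/q}$ to $\int_Q(G_Qu)^pw\,\dif x$. This gives
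\begin{equation}\label{e.cantor}
N_{p,q}(w,\delta)\gtrsim A^{1/p}L^{1/q}k^{1/p-1/q}.
\end{equation}

If $k=1$ or $p=1$, then $\sup w/\inf w\le3^{p-1}A$, and so $[w]_{A_t}\le3^{p-1}A$. The choice $k=1$ proves the lower bound $A^{1/p}L^{1/q}$ in all cases, which settles (a). The choice $k=\lfloor L\rfloor$ settles (c) for $p=1$.

For (c) with $t=p>1$, take $k=\lfloor J\rfloor\le K$. By \eqref{e.cantor}, it remains to check that $[W]_{A_p}\lesssim A$. The dual weight $\sigma=W^{1-p'}$ equals $3^j$ on $F_j\setminus F_{j+1}$ and $3^kK$ on $F_k$. If $i<k$, its average over a piece of an interval of $F_i$ is at most $3^i(k+K)\le2\cdot3^iK$. We claim that
\begin{equation}\label{e.end}
\sigma_{T'}\le8\cdot3^iK
\end{equation}
whenever $T'$ is a subinterval of an interval $I$ of $F_i$ and contains an endpoint of $I$. If $i=k$ or $|T'|\le\ell_i/(3\nu)$, then $\sigma$ is constant on $T'$ and the claim is clear. Otherwise $T'$ is covered by pieces of total length at most $4|T'|$, and \eqref{e.end} follows.

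Now let $T$ be any interval, and let $j\in\{-1,\dots,k\}$ be the largest index with $T\subset F_j$, where $F_{-1}=\R$. If $j=k$, then $W$ is constant on $T$. Otherwise $W\le3^{-j(p-1)}$ on $T$, and each interval of $F_{j+1}$ that meets $T$ has an endpoint in $T$. By \eqref{e.end}, $\sigma_T\le8\cdot3^{j+1}K$. Hence $W_T\,\sigma_T^{p-1}\le(24K)^{p-1}=24^{p-1}A$, as required.

\subsection{A modified power weight}

In case (b) it remains to obtain the lower bound $(AJ)^{1/p}$. Put $\varepsilon=1/K$ if $t>1$ and $\varepsilon=0$ if $t=1$. Let $S_0=[-1,1]^n$ and
\[
w=A^{-1}\ \text{ on }S_0,\qquad w(x)=|x|^{(n-\varepsilon)(t-1)}\ \text{ off }S_0.
\]
If $t=1$, then $[w]_{A_1}\le A$. Let $t>1$ and let $R$ be a cube. If $\ell(R)\le1$ or $\dist(0,R)\ge\ell(R)$, then $\sup_Rw\lesssim A\inf_Rw$. Otherwise $R\subset B(0,\rho)$ with $1<\rho\approx\ell(R)$, and
\[
w_R\lesssim\rho^{(n-\varepsilon)(t-1)},\qquad\sigma_R\lesssim\rho^{-n}(K+\rho^\varepsilon/\varepsilon)\lesssim K\rho^{\varepsilon-n}.
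\]
Thus $[w]_{A_t}\lesssim A$.

Apply Lemma~\ref{l.lower}(ii) with $S_j=2^jS_0$ and $k=\lfloor J\rfloor$. In case (b) we have $s=nt$. Since $k\varepsilon\le1$, it follows that $w(S_j\setminus S_{j-1})\approx2^{js}$ for $1\le j\le k$. Since also $k(1-\delta)\le1$ and $w(S_0)=2^n/A$, we obtain $N_{p,q}(w,\delta)^p\gtrsim Ak\approx AJ$. This completes the proof of Theorem~\ref{t.sharp}. \qed

\end{document}
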